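\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,textwidth=13.4cm,textheight=21.3cm,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\DD}{\mathrm D}
\DeclareMathOperator{\Rea}{Re}

\title[A short proof of Eremenko's conjecture]{A short proof of Eremenko's conjecture on higher-order Briot--Bouquet equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
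Eremenko's conjecture states that a meromorphic solution of a polynomial
equation $P(f,f^{(n)})=0$ is a possibly degenerate elliptic function or
satisfies $f^{(n)}=af+b$. Eremenko, Liao and Ng proved it for solutions
with a pole. The entire case was recently settled by Marques and,
independently, by Eremenko, Ng and Zhang, using the Borel transform and
indicator diagrams. We give a short proof of the entire case that uses
neither. Gronwall's inequality yields a pointwise approximation of the
solution by an exponential sum, and the error is so small that the
theorems of Hurwitz and Liouville finish the argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the theorem of Briot and Bouquet, a meromorphic function that is
algebraically related to its first derivative is an elliptic function,
possibly degenerate. Eremenko conjectured that the same holds for
derivatives of every order, apart from solutions of linear equations
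such as $f'''=f$. Two proofs appeared in October 2026
\cite{Marques,ENZ}. We give a shorter and more elementary one. Its new
ingredient is a pointwise estimate, which replaces the theory of
indicator diagrams and reduces the last stage of the proof to
Liouville's theorem.

\subsection{The classification and the rigidity theorem}
Let $\W$ be the class formed by the rational functions, the elliptic
functions, and the rational functions of $e^{cz}$ with $c\neq0$. We
write $\DD=d/dz$.

\begin{mainthm}[Eremenko's conjecture]\label{thm:A}
Suppose that $f$ is meromorphic on $\C$ and that
\begin{equation}\label{eq:BB}
 P\bigl(f,f^{(n)}\bigr)=0
\end{equation}
for some $n\geq1$ and some nonzero $P\in\C[X,Y]$. Then $f\in\W$, or
there are $a,b\in\C$ with $f^{(n)}=af+b$. If $P$ is irreducible of total
degree at least two, then $f\in\W$.
\end{mainthm}

For solutions with a pole this is the theorem of Eremenko, Liao and Ng
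\cite{ELN}, which we quote, as both earlier proofs do. The entire case
rests on the following statement, in the form given to it by Marques.

\begin{mainthm}[Polynomial-composition rigidity]\label{thm:B}
Let $R$ and $S$ be polynomials of a common degree $d\geq2$, and let
$n\geq1$. Every nonconstant entire solution $h$ of $\DD^nR(h)=S(h)$ has
the form
\[
 h(z)=Ae^{bz}+Be^{-bz}+C,\qquad b\neq0,\quad(A,B)\neq(0,0).
\]
\end{mainthm}

\subsection{Earlier work}
The cases $n=1$ and $n=2$ are due to Briot and Bouquet \cite{BB} and to
Picard \cite{Picard}. Eremenko \cite{Eremenko82} found necessary
conditions on $P$ in every order, and the conjecture is stated in his
problem note \cite{EremenkoNote}. After \cite{ELN}, only entire solutions
were left. Yanchenko \cite{Yanchenko} handled them when the leading form
of $P$ has no repeated factor.

Marques \cite{Marques} and Eremenko, Ng and Zhang \cite{ENZ} completed
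the proof along similar lines. Both rely on Wiman--Valiron theory, either
directly or through \cite{ELN}, to reduce the problem to $f=R(h)$ and
$f^{(n)}=S(h)$ with $\deg R=\deg S=d$. After rescaling, $F=R(h)$ satisfies
\begin{equation}\label{eq:sublinear}
 |F^{(n)}-F|\leq K(1+|F|)^{\vartheta}
\end{equation}
with $\vartheta=1-1/d$. The Borel transform then splits $F$ into an
exponential sum and a remainder with a smaller indicator diagram, and a
count of zeros shows that the frequencies of the sum lie in an antipodal
pair. An indicator diagram controls the remainder only up to factors
$e^{\varepsilon|z|}$, so a further argument is needed. Marques inverts
$R$ in sectors, isolates a function of exponential type zero, and derives
a linear differential equation for it. Eremenko, Ng and Zhang prove that
$F$ is periodic by comparing the diagrams of a difference of translates
and of its image under $\DD^n-1$.

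\subsection{The present proof and its organization}
We show directly from \eqref{eq:sublinear} that
\[
 F=\sum_{\lambda^n=1}c_\lambda e^{\lambda z}+O(V^\vartheta),
 \qquad V=1+\sum_{\lambda^n=1}|c_\lambda e^{\lambda z}|,
\]
uniformly on $\C$, with no factor $e^{\varepsilon|z|}$. The point is that
\eqref{eq:sublinear} is invariant under translations. Gronwall's
inequality can therefore be started at the point where the error is to be
estimated, with constants that do not depend on that point. For
$\vartheta=1-1/d$, extracting a $d$th root leaves a \emph{bounded} error
in $h$, and Liouville's theorem applies.

The estimate is proved in Section~\ref{sec:approx}, Theorem~\ref{thm:B}
in Section~\ref{sec:rigidity}, and Theorem~\ref{thm:A} in
Section~\ref{sec:classification}. Section~\ref{sec:scope} contains two
comments on the method. No result of \cite{Marques} or \cite{ENZ} is
used, but several ideas are theirs. These are the passage to
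\eqref{eq:sublinear}, the choice of a $d$th root by connectedness, and the
exposed-edge obstruction (\cite[Lemma~3.2]{Marques},
\cite[Lemma~4.1]{ENZ}), of which Lemma~\ref{lem:edge} is a shortened
version. Diagonalizing a perturbed linear system and integrating from
infinity is a classical device of asymptotic integration
\cite[Chapter~3]{CL}. The reduction in Section~\ref{sec:classification}
follows the pattern of \cite{Eremenko82,ELN}; that Nevanlinna theory can
replace Wiman--Valiron theory there is remarked in
\cite[Section~3]{ELN}.

Throughout, $K,K_1,\ldots$ and the constants implied by $O(\cdot)$ are
independent of the variable.

\section{Approximation by exponential sums}\label{sec:approx}

We use Gronwall's inequality in the following form.

\begin{lemma}[Growth from an arbitrary point]\label{lem:gronwall}
Let $u_1,\ldots,u_m$ be entire, let $M,\sigma>0$, and put
$N=M+\sum|u_j|$. If $\sum|u_j'|\leq\sigma N$ on $\C$, then
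\[
 N(z+w)\leq e^{\sigma|w|}N(z)\qquad(z,w\in\C).
\]
\end{lemma}
\begin{proof}
For $|\omega|=1$ and $t\geq0$, integration of the $u_j'$ along a segment
gives $N(z+t\omega)\leq N(z)+\sigma\int_0^tN(z+s\omega)\,ds$. Apply
Gronwall's inequality.
\end{proof}

\begin{lemma}[Pointwise approximation]\label{lem:approx}
Let $F$ be an entire function satisfying \eqref{eq:sublinear} on $\C$,
where $0\leq\vartheta<1$. Then there are constants $c_\lambda$, indexed
by the $n$th roots of unity, such that on $\C$
\[
 F(z)=\sum_\lambda c_\lambda e^{\lambda z}+O\bigl(V(z)^\vartheta\bigr),
 \qquad V(z)=1+\sum_\lambda|c_\lambda e^{\lambda z}|.
\]
\end{lemma}
\begin{proof}
Put $G=F^{(n)}-F$ and $F_\lambda=\frac1n\sum_{j=0}^{n-1}\lambda^{-j}F^{(j)}$
for $\lambda^n=1$. Then
\begin{equation}\label{eq:diagonal}
 F=\sum_\lambda F_\lambda,\qquad F_\lambda'=\lambda(F_\lambda+G/n).
\end{equation}
Fix $\sigma>1$ with $\sigma\vartheta<1$, choose $M\geq1$ with
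$KM^{\vartheta-1}\leq\sigma-1$, and put $N=M+\sum|F_\lambda|$. By
\eqref{eq:sublinear}, $|G|\leq KN^\vartheta\leq(\sigma-1)N$. Hence
$\sum|F_\lambda'|\leq\sigma N$, and Lemma~\ref{lem:gronwall} gives
\[
 |G(z+w)|\leq KN(z+w)^\vartheta\leq Ke^{\sigma\vartheta|w|}N(z)^\vartheta .
\]
Since $\sigma\vartheta<1$, the integral
\[
 I_\lambda(z)=\frac1n\int_0^\infty e^{-t}\,G(z+t/\lambda)\,dt
\]
converges locally uniformly to an entire function, and
$I_\lambda=O(N^\vartheta)$. Differentiating and integrating by parts, we
get $I_\lambda'=\lambda(I_\lambda-G/n)$. Together with
\eqref{eq:diagonal}, this shows that
$(F_\lambda+I_\lambda)'=\lambda(F_\lambda+I_\lambda)$. Thus there is a
constant $c_\lambda$ with
\begin{equation}\label{eq:modes}
 F_\lambda=c_\lambda e^{\lambda z}-I_\lambda
 =c_\lambda e^{\lambda z}+O(N^\vartheta).
\end{equation}
Adding absolute values gives $N\leq MV+K_1N^\vartheta$. At each point,
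therefore, either $N\leq2MV$ or $N^{1-\vartheta}\leq2K_1$. As $V\geq1$,
we conclude that $N=O(V)$. Now sum \eqref{eq:modes} over $\lambda$.
\end{proof}

\section{Rigidity of polynomial compositions}\label{sec:rigidity}

If $R$ and $Q$ are polynomials with $\deg Q<\deg R=d$, comparison of
degrees gives
\begin{equation}\label{eq:degrees}
 |Q(t)|=O\bigl((1+|R(t)|)^{1-1/d}\bigr)\qquad(t\in\C).
\end{equation}

Let $h,R,S$ be as in Theorem~\ref{thm:B}. Replacing $h(z)$ by
$h(\kappa z)$ multiplies $S$ by $\kappa^n$. After such a change and
division by a constant, we may assume that $R$ and $S$ are both monic.
Put $F=R(h)$ and $\vartheta=1-1/d$. By \eqref{eq:degrees}, both
$F^{(n)}-F=S(h)-R(h)$ and $h^d-F=h^d-R(h)$ are
$O\bigl((1+|F|)^\vartheta\bigr)$. The first bound allows us to apply
Lemma~\ref{lem:approx}, which in particular gives $1+|F|=O(V)$. The
second bound then lets us replace $F$ by $h^d$ in the conclusion of that
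lemma. With $\Lambda=\{\lambda:c_\lambda\neq0\}$, we obtain
\begin{equation}\label{eq:power}
 h(z)^d=\sum_{\lambda\in\Lambda}c_\lambda e^{\lambda z}
        +O\bigl(V(z)^{1-1/d}\bigr),
 \qquad V(z)=1+\sum_{\lambda\in\Lambda}|c_\lambda e^{\lambda z}|.
\end{equation}
From here on we use only \eqref{eq:power} and the fact that $\Lambda$ is
a finite subset of the unit circle. We are therefore free to rotate the
variable $z$, which rotates $\Lambda$.

\subsection{The frequencies}

\begin{lemma}\label{lem:edge}
Any two distinct points of $\Lambda$ are antipodal.
\end{lemma}
\begin{proof}
Otherwise a closest pair $\lambda\neq\mu$ in $\Lambda$ is not antipodal.
After a rotation, $\lambda=e^{i\alpha}$ and $\mu=e^{-i\alpha}$ with
$0<\alpha<\pi/2$, and by minimality every other point of $\Lambda$ has
real part less than $\cos\alpha$. Put $x_k=2\pi k/\sin\alpha$, so that
\[
 e^{\lambda x_k}=e^{\mu x_k}=\rho_k,\qquad
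 \rho_k=e^{x_k\cos\alpha}\longrightarrow\infty .
\]
For $z$ in a compact set, $V(z+x_k)=O(\rho_k)$, and the other exponentials
in \eqref{eq:power} are $o(\rho_k)$ at $z+x_k$. Hence
\[
 \rho_k^{-1}h(z+x_k)^d\longrightarrow c_\lambda e^{\lambda z}+c_\mu e^{\mu z}
\]
locally uniformly. The limit has a simple zero at every solution of
$e^{(\lambda-\mu)z}=-c_\mu/c_\lambda$. By Hurwitz's theorem, $h^d$ has a
simple zero as well, which is impossible because $d\geq2$.
\end{proof}

\subsection{The bounded remainder}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:edge} and a rotation, we may assume that
$\Lambda\subseteq\{1,-1\}$. Set $c_{\pm1}=0$ if $\pm1\notin\Lambda$, and
write $x=\Rea z$. We claim that, for some constant $A$,
\begin{equation}\label{eq:halfplane}
 h(z)-Ae^{z/d}\quad\text{is bounded on the half-plane }x\geq0.
\end{equation}

If $c_1=0$, then $V$ and $h$ are bounded there, and we take $A=0$. If
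$c_1\neq0$, put $g=he^{-z/d}$. For $x\geq0$ we have $V=O(e^x)$ and
$c_{-1}e^{-z}=O(1)$, so \eqref{eq:power} becomes
\[
 g^d/c_1=1+O(e^{-x/d}).
\]
Choose $x_0>0$ so that $|g^d/c_1-1|<1/2$ for $x>x_0$. On that half-plane,
the quotient of $g$ by the principal $d$th root of $g^d/c_1$ is
continuous and has $d$th power $c_1$, so it is a constant $A$. Thus
$g=A+O(e^{-x/d})$ for $x>x_0$. The same estimate holds for
$0\leq x\leq x_0$, since $g$ is bounded on this strip. Multiplying by
$e^{z/d}$ gives \eqref{eq:halfplane}.

By symmetry, $h(z)-Be^{-z/d}$ is bounded on $x\leq0$ for some $B$. The
entire function $h(z)-Ae^{z/d}-Be^{-z/d}$ is then bounded on both
half-planes, so it is constant by Liouville's theorem. Since $h$ is
nonconstant, $(A,B)\neq(0,0)$. Undoing the linear changes of variable
completes the proof.
\end{proof}

\section{Solutions of Briot--Bouquet equations}\label{sec:classification}

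We quote three published results. As usual, $m(r,f)$ is the mean of
$\log^+|f|$ on $|z|=r$, $T(r,f)$ is the Nevanlinna characteristic, and
$M(r,f)$ is the maximum modulus.

\begin{proposition}[Known results]\label{prop:known}
\leavevmode
\begin{enumerate}
\item \textup{(Eremenko--Liao--Ng \cite[Theorem~1]{ELN}.)} A meromorphic
solution of \eqref{eq:BB} with at least one pole belongs to $\W$.
\item \textup{(Picard; see \cite[\S27]{Forster}.)} If a nonconstant
holomorphic map from $\C$ to a compact Riemann surface $\Gamma$ omits a
nonempty finite set $Z$, then $\Gamma\simeq\PP^1$ and $Z$ has at most two
points.
\item \textup{(Lemma on the logarithmic derivative
\cite[Theorem~3.1]{Hayman}.)} If $f$ is transcendental and meromorphic,
then $m(r,f^{(n)}/f)=o(T(r,f))$ as $r\to\infty$ outside a set of finite
measure.
\end{enumerate}
\end{proposition}

Part~(ii) holds because in every other case the universal cover of
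$\Gamma\setminus Z$ is the disc.

\begin{lemma}[Reduction to compositions]\label{lem:reduction}
If $f\notin\W$ is an entire solution of \eqref{eq:BB}, then $f=R(h)$ and
$f^{(n)}=S(h)$, where $h$ is a nonconstant entire function and $R,S$ are
polynomials of a common degree $d\geq1$.
\end{lemma}
\begin{proof}
The function $f$ is transcendental. Some irreducible factor of $P$
vanishes on $(f,f^{(n)})$; let $\Gamma$ be its compact Riemann surface,
with coordinate functions $R$ and $S$. The solution lifts to a
nonconstant holomorphic map $h:\C\to\Gamma$ with $f=R(h)$ and
$f^{(n)}=S(h)$. This map omits the nonempty finite set $Z$ of points at
which $R$ or $S$ has a pole. By Proposition~\ref{prop:known}(ii), we may
take $\Gamma=\PP^1$, with coordinate $t$, and $Z=\{\infty\}$ or
$Z=\{0,\infty\}$. Then $h$ is entire and $R,S$ are rational functions
of $t$.

Suppose that $S/R$ has a pole in $Z$. Replacing $t$ by $1/t$ if
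necessary, we may assume that the pole is at $\infty$. Then
$\log^+|t|\leq\log^+|(S/R)(t)|+O(1)$ on $\C$, and so
\[
 T(r,h)=m(r,h)\leq m\bigl(r,f^{(n)}/f\bigr)+O(1).
\]
Since $T(r,f)=O(T(r,h))$ and $T(r,h)\to\infty$, this contradicts
Proposition~\ref{prop:known}(iii). Hence $S/R$ is bounded near $Z$. As
$S$ is bounded away from $Z$, it follows that
\begin{equation}\label{eq:SR}
 |S|\leq K(1+|R|)\quad\text{on }\PP^1\setminus Z.
\end{equation}
In particular, $R$ has a pole at $\infty$, so $|h|=O(1+|f|)$.

Suppose that $Z=\{0,\infty\}$. By \eqref{eq:SR},
$|f^{(n)}|\leq K(1+|f|)$. Lemma~\ref{lem:gronwall}, applied to
$f,f',\ldots,f^{(n-1)}$, shows that $f$, and hence $h$, is
$O(e^{(K+1)|z|})$. Since $h$ has no zeros, Hadamard's factorization
theorem gives $h=e^{cz+c'}$. Then $f\in\W$, contrary to assumption.

Thus $Z=\{\infty\}$, and $R,S$ are polynomials with
$\deg S\leq\deg R=d$, where $d\geq1$. If $\deg S<d$, then Taylor's
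formula and \eqref{eq:degrees} give, for $r\geq1$,
\[
 1+M(r,f)\leq K_1r^n\bigl(1+M(r,f^{(n)})\bigr)
 \leq K_2r^n\bigl(1+M(r,f)\bigr)^{1-1/d}.
\]
This yields $M(r,f)=O(r^{nd})$, which is false for transcendental $f$.
Therefore $\deg S=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $f\notin\W$ solve \eqref{eq:BB}. By Proposition~\ref{prop:known}(i),
$f$ is entire, so Lemma~\ref{lem:reduction} applies. If $d\geq2$, then
Theorem~\ref{thm:B} makes $f=R(h)$ a rational function of $e^{bz}$, which
is excluded. Hence $d=1$, and $f^{(n)}=af+b$ for some $a,b\in\C$.

The polynomial $P(X,aX+b)$ then vanishes at every value of the
nonconstant function $f$, so it is zero. Thus $Y-aX-b$ divides $P$, and
$P$ cannot be irreducible of degree at least two.
\end{proof}

\section{Scope and sharpness}\label{sec:scope}

\subsection{The error term}
The deduction of Theorem~\ref{thm:B} from \eqref{eq:power} tolerates not
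even a polynomial loss. For $h=e^{z/d}+z$ and $V=1+|e^z|$ we have
\[
 h^d=e^z+O\bigl((1+|z|)^dV^{1-1/d}\bigr),
\]
although $h$ does not have the form in Theorem~\ref{thm:B}. Indicator
diagrams do not detect polynomial factors. This explains why the proofs
in \cite{Marques,ENZ} return to the differential equation at their last
step, while the proof above does not.

\subsection{Other operators}
Let $p$ be a nonconstant polynomial whose roots are simple and lie on the
unit circle. Lemma~\ref{lem:approx} remains true with $G=p(\DD)F$ in
place of $F^{(n)}-F$, and with $\lambda$ running over the roots of $p$.
Indeed, take $F_\lambda=\ell_\lambda(\DD)F$, where
$\ell_\lambda(\zeta)=p(\zeta)/\bigl((\zeta-\lambda)p'(\lambda)\bigr)$.
Then \eqref{eq:diagonal} holds with $G/(\lambda p'(\lambda))$ in place of
$G/n$, and only the constants in the proof change. By
Section~\ref{sec:rigidity}, the conclusion of Theorem~\ref{thm:B}
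therefore holds for every nonconstant entire solution of
$p(\DD)R(h)=Q(h)$ with $\deg R\geq2$ and $\deg Q<\deg R$. Some condition
on the roots is necessary, as \cite[Example~8.1]{Marques} shows.

\end{document}
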